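\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[textwidth=400pt,textheight=650pt,centering]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\La}{\Lambda}
\newcommand{\w}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sig}{\sigma^{\mathrm H}}
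\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\osc}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Many-Body Hofstadter Butterfly\\ from a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marcelli, Miyao, Monaco, Teufel and Wesle have shown that the gaps of Hofstadter-like Hamiltonians survive weak interactions at every magnetic flux, and that the Hall conductivity of the resulting phases is given by the integer label of the gap. We give a short proof of both statements. It treats all fluxes at once and uses neither periodic approximations nor a theorem on the stability of the many-body gap. The main step is a comparison estimate for states that are almost annihilated by energy-lowering operators, which we derive from a commutator identity and a maximum principle for matrices. The gap, the continuity of the ground state and its quasi-adiabatic transport all follow from this estimate. The proof also shows that there is no other infinite-volume ground state, and it needs only superpolynomial decay of the interaction.
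\end{abstract}

\section{Introduction}

Each spectral gap of a lattice electron in a constant magnetic field $b$ carries an integer, the Hall conductivity $\sig$ in units of $1/2\pi$ \cite{TKNN,BES}. Plotted against $b$ and the chemical potential $\mu$, these integers color Hofstadter's butterfly \cite{Hof,OA}. Marcelli, Miyao, Monaco, Teufel and Wesle \cite{MMMTW} recently extended this phase diagram in a third direction, the strength $\lambda$ of a short-range interaction. They proved:
\begin{itemize}
\item[(i)] near every point $(b_0,\mu_0,0)$ with $\mu_0$ in a gap, quasi-adiabatic continuation of the Fermi sea yields a continuous family of uniformly gapped ground states;
\item[(ii)] as long as these states remain gapped ground states, their Hall conductivity equals the label of the non-interacting gap.
\end{itemize}
By \cite{WMMMT}, this conductivity is the coefficient in a macroscopic Ohm's law. The purpose of the present paper is to give a simpler proof of (i) and (ii).

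The difficulty in (i) is that the known theorems on the stability of the free-fermion gap \cite{DRS,Has} start from gapped finite systems. Open boundaries create edge states, and periodic boundaries require a commensurate flux. The proof in \cite{MMMTW}, to our knowledge the only one so far, therefore places the model on tori at special rational fluxes and applies the theorem of De Roeck and Salmhofer \cite{DRS} there. It then follows the states and the quasi-adiabatic evolutions through two limits, first in the volume and then in the flux.

We prove the gap directly in infinite volume, as a consequence of a uniqueness statement. Filtering the fermion fields in time produces operators $L_k$ that lower the energy by more than a fixed amount $g_*$. Whether or not there is a gap, the $L_k$ annihilate every vector whose energy is at most $g_*$ above a ground state. For small $\lambda$ they are close to the annihilation operators of the free quasi-particles, and we show that then \emph{at most one state is annihilated by all of them}. So the ground state is unique and has no excitations of energy up to $g_*$. Uniqueness gives continuity in $(b,\mu,\lambda)$ and translation invariance. Its quantitative form, Proposition~\ref{prop:compare}, identifies the ground state with the quasi-adiabatically transported one. For (ii) we check that $\partial_\lambda\sig=0$ and evaluate $\sig$ at $\lambda=0$ by Wick's rule, without the switch functions and trace-class estimates of \cite{MMMTW}.

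No lemma of \cite{MMMTW} is used. Beyond textbook material, we quote the locality bounds for the dynamics, which are already needed to define the objects in the theorems, and two classical one-body facts: the Combes--Thomas estimate and the integrality of the Chern number.

Let us say where the ideas come from. That time filters lower the energy is part of Arveson's spectral theory \cite{Arv}. Ding, Chen and Lin \cite{DCL} used such operators as the jumps of a Lindbladian that prepares ground states. The work closest to Proposition~\ref{prop:compare} is that of Zhan et al.\ \cite{Zhan}, who prove rapid mixing of these Lindbladians for finite systems of weakly interacting fermions by contracting an oscillator norm; see also \cite{Smid,MRSCT}. That technique goes back to Dobrushin \cite{Dob} and, for quantum spins, to Majewski and Zegarlinski \cite{MZ}. The commutation relation \eqref{eq:free} is of the kind known for the Fermi Ornstein--Uhlenbeck semigroup \cite{CM}. We replace the semigroup by the inversion of a finite matrix, and we use the outcome to prove the gap of the Hamiltonian and the transport formula. We have not found this use in the literature.

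Quasi-adiabatic continuation is due to Hastings and Wen \cite{HW,BMNS}. Its infinite-volume versions \cite{MO,BTW} assume that the ground states are differentiable in the parameter, and we do not rely on them. Our computation of $\partial_\lambda\sig$ is an infinitesimal form of the Chern--Simons formula of \cite{WMMMT}; compare \cite{KS}. Other approaches to Hall quantization with interactions are found in \cite{HM,BBDF,GMP}.

\paragraph{Structure of the paper.}
Section~\ref{sec:model} introduces the models and states the two theorems, which are proved in Sections~\ref{sec:gap} and~\ref{sec:hall}. Appendix~\ref{app:basic} fixes the operator-algebraic notation and states the locality bounds. Appendix~\ref{app:one} contains the facts about the one-body Hamiltonian.

\section{Model and results}\label{sec:model}

We work in the CAR algebra $\mA$ over $\ell^2(\Z^2,\C^r)$. The local algebra $\mA_0$, the decay norms $\|\cdot\|_{\nu,x}$ and the space $\mA^N_\infty$ of gauge-invariant, rapidly localized observables are recalled in Appendix~\ref{app:basic}. We write $\|x\|$ for the maximum norm on $\Z^2$, and $\jb{x}:=1+\|x\|$, $\jb t:=1+|t|$.

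\subsection{Interacting Hofstadter-like Hamiltonians}

Let $h(z)$, $z\in\Z^2$, be $r\times r$ matrices with $h(-z)=h(z)^*$ and $\|h(z)\|\le C\e^{-c\|z\|}$. The one-body Hamiltonian at magnetic field $b\in\R$ has the kernel
\[
\fh^b(x,y):=\e^{\i b\varphi(x,y)}h(x-y),\qquad \varphi(x,y):=\tfrac12(x_2+y_2)(x_1-y_1).
\]
The magnetic translations $T_y=T^b_y$ are the automorphisms of $\mA$ with $T_ya_{x,i}=\e^{-\i bx_1y_2}a_{x+y,i}$. Since $T_yT_z$ and $T_{y+z}$ differ by a gauge transformation, they agree on gauge-invariant observables. We use the same letter for an element $\Phi\in\mA^N_\infty$ and for the periodic interaction formed by its translates, whose Liouvillian is
\[
\mL_\Phi A:=\sum_{y\in\Z^2}[T_y\Phi,A].
\]
The position operators act by $\mL_{X_j}A:=\sum_x x_j[n_x,A]$, where $n_x:=\sum_ia^*_{x,i}a_{x,i}$.

Let $v^b\in\mA^N_\infty$ be self-adjoint and continuous in $b$ for every decay norm. (In \cite{MMMTW} it is also required to decay exponentially.) With $\chi_0$ the one-body projection onto the site $0$, we set, for $p=(b,\mu,\lambda)\in\R^3$,
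\[
H_p:=\dd\Gamma\bigl(\tfrac12\{\chi_0,\fh^b-\mu\}\bigr)+\lambda v^b,\qquad \tau^p_t:=\e^{\i t\mL_{H_p}}.
\]
The translates of $H_p$ add up to $\dd\Gamma(\fh^b-\mu)+\lambda\sum_yT_yv^b$. The hopping terms are assigned to sites differently in \cite{MMMTW}. This changes neither $\mL_{H_p}$ nor, by Remark~\ref{rem:choice}, the Hall conductivity.

\subsection{Main results}

A state $\w$ is a \emph{ground state} of $H_p$ if $\w(A^*\mL_{H_p}A)\ge0$ for all $A\in\mA_0$. It is a \emph{locally unique gapped ground state with gap $g>0$} if
\begin{equation}\label{eq:gap}
\w(A^*\mL_{H_p}A)\ge g\bigl(\w(A^*A)-|\w(A)|^2\bigr)\qquad\text{for all }A\in\mA_0 .
\end{equation}

\begin{definition}
A \emph{uniformly gapped region with gap $g$} is a non-empty connected open set $\mP\subset\R^3$ with a weak$^*$ continuous family of states $(\rho_p)_{p\in\mP}$ such that $\rho_p$ satisfies \eqref{eq:gap} for every $p\in\mP$.
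\end{definition}

Given $g>0$, fix a real odd function $W_g$ with $\sup_s\jb s^n|W_g(s)|<\infty$ for all $n$ and $\int W_g(s)\e^{\i sE}\dd s=\i/E$ for $|E|\ge g$, see \cite{BMNS}. Define
\[
\mI_pA:=\int_\R W_g(s)\,\tau^p_sA\;\dd s,\qquad K_p:=-\mI_pv^b .
\]
For fixed $(b,\mu)$, the quasi-adiabatic evolution is the cocycle with $\partial_\lambda\alpha_{\lambda',\lambda}=\alpha_{\lambda',\lambda}\circ\i\mL_{K_{(b,\mu,\lambda)}}$. It does not depend on $\mu$, because $v^b$ is gauge invariant.

For $\mu\notin\sigma(\fh^b)$ let $P:=\mathbf 1_{(-\infty,\mu)}(\fh^b)$ be the Fermi projection, and let $\w_{(b,\mu,0)}$ be the gauge-invariant quasi-free state with two-point function $\w_{(b,\mu,0)}(a^*(\phi)a(\psi))=\jb{\psi,P\phi}$. Put
\begin{equation}\label{eq:states}
\w_{(b,\mu,\lambda)}:=\w_{(b,\mu,0)}\circ\alpha_{0,\lambda}.
\end{equation}
The following is the first main theorem of \cite{MMMTW}, with the last sentence added.

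\begin{theorem}\label{thm:gap}
Let $\mu_0\notin\sigma(\fh^{b_0})$. There are $\delta,\lambda_0,g_*>0$ such that $\mP_{\delta,\lambda_0}:=B_\delta(b_0,\mu_0)\times(-\lambda_0,\lambda_0)$, with the states \eqref{eq:states} for $g=g_*$, is a uniformly gapped region with gap $g_*$. For every $p=(b,\mu,\lambda)\in\mP_{\delta,\lambda_0}$ the state $\w_p$ is $T^b$-invariant and equal to $\w_{(b,\mu_0,\lambda)}$. Moreover, $\w_p$ is the only ground state of $H_p$.
\end{theorem}

The Hall conductivity of \cite{WMMMT,MMMTW} is the expectation per unit volume of $\i[X_2^{\mathrm{OD}},X_1^{\mathrm{OD}}]$, where $X_j^{\mathrm{OD}}$ is the periodic interaction with local term $F_j:=\mI_p(\i\mL_{X_j}H_p)$. Since $\w_p$ is translation invariant, this means
\begin{equation}\label{eq:sigma}
\sig_p:=\lim_{\La\nearrow\Z^2}\frac1{|\La|}\sum_{x,y\in\La}\w_p\bigl(\i[T_xF_2,T_yF_1]\bigr)=\w_p(\i\mL_{F_2}F_1).
\end{equation}
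Let $\mT(m):=\tr(\chi_0m)$ be the one-body trace per unit volume. The second main theorem of \cite{MMMTW} reads as follows.

\begin{theorem}\label{thm:hall}
Let $M_0\subset\R^2$ be open and connected, with $\mu\notin\sigma(\fh^b)$ for all $(b,\mu)\in M_0$. Let $\mP\subset M_0\times\R$ be an open set that contains $M_0\times\{0\}$ and, with each point $(b,\mu,\lambda)$, the segment joining it to $(b,\mu,0)$. Suppose that for some $g>0$ the set $\mP$ with the states \eqref{eq:states} is a uniformly gapped region with gap $g$. Then $\sig_p$ is constant on $\mP$ and equal to the non-interacting label of $M_0$:
\begin{equation}\label{eq:label}
\sig_p=\i\,\mT\bigl(P\bigl[[x_1,P],[x_2,P]\bigr]\bigr)\in\tfrac1{2\pi}\Z .
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

The proof has three parts. Section~\ref{sec:compare} establishes the comparison estimate, which does not involve a Hamiltonian. Section~\ref{sec:unique} deduces that the ground state is unique, gapped and continuous. Section~\ref{sec:transport} shows that it is given by \eqref{eq:states}.

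\subsection{A comparison estimate for states}\label{sec:compare}

We index the Majorana operators by $J:=\Z^2\times\{1,\dots,2r\}$,
\[
\g_{(x,2i-1)}:=a^*_{x,i}+a_{x,i},\qquad \g_{(x,2i)}:=\i(a^*_{x,i}-a_{x,i}).
\]
They are self-adjoint and $\{\g_j,\g_k\}=2\delta_{jk}$. In expressions such as $\jb k$, $k\in M$, $k+\La_n$ or $\|\cdot\|_{\nu,k}$, an index $k\in J$ stands for its lattice site. A bar denotes entrywise complex conjugation.

\begin{proposition}\label{prop:compare}
For every $R>0$ there are $\eps_0,C>0$, depending only on $R$ and $r$, with the following property. Let $Q$ be an orthogonal projection on $\ell^2(J)$ with $Q+\overline Q=1$, and put $c_k:=\sum_lQ_{kl}\g_l$. Let $L_k\in\mA$ be odd, and assume that
\begin{equation}\label{eq:hyp}
\|c_k\|_{8,k}\le R,\qquad \|L_k-c_k\|_{8,k}\le\eps_0\qquad\text{for all }k\in J.
\end{equation}
For a state $\rho$ set $\Delta(\rho):=\sup_k\rho(L_k^*L_k)^{1/2}$. Then any two states $\rho,\rho'$ satisfy
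\begin{equation}\label{eq:compare}
|\rho(A)-\rho'(A)|\le C\,\|A\|_4\,\bigl(\Delta(\rho)+\Delta(\rho')\bigr)\qquad\text{for all }A\in\mA_\infty .
\end{equation}
In particular, at most one state has $\Delta(\rho)=0$.
\end{proposition}

The idea is to write $A$ as a constant plus terms that begin with some $L_k^*$ or end with some $L_k$. Let $\theta$ be the parity automorphism. For odd $u,w\in\mA$ define linear maps on $\mA$ by $\partial_uA:=uA-\theta(A)u$ and
\begin{equation}\label{eq:D}
\mD(u,w)A:=u^*wA+Au^*w-2u^*\theta(A)w=u^*\,\partial_wA+\theta(\partial_{u^*}A)\,w .
\end{equation}
Thus $-\frac12\mD(u,u)$ is a graded Lindblad generator with jump operator $u$. We abbreviate $\partial_j:=\partial_{\g_j}$ and use the weighted oscillator seminorm
\[
\osc A:=\sum_{j\in J}\jb j\,\|\partial_jA\| .
\]
Say that a linear map is \emph{supported in} $M\subset\Z^2$ if it vanishes on $\mA_{M^c}$. For odd $u,w\in\mA_M$, both $\partial_u$ and $\mD(u,w)$ are supported in $M$. In particular $\|\partial_jA\|\le C\jb j^{-4}\|A\|_4$, and so $\osc A\le C\|A\|_4$.

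\begin{lemma}\label{lem:three}\leavevmode
\begin{itemize}
\item[\rm(i)] If $\zeta:=\{\g_j,u^*\}$ and $\eta:=\{\g_j,w\}$ are scalars, then $[\partial_j,\mD(u,w)]=\zeta\partial_w+\eta\partial_{u^*}$.
\item[\rm(ii)] Let $\La$ be finite and $\mD=\sum_k\mD(u_k,u_k)$, with odd $u_k\in\mA_\La$ and $\sum_k\|u_k\|^2<\infty$. Then $\|(\mD+2)Y\|\ge2\|Y\|$ for all $Y\in\mA_\La$.
\item[\rm(iii)] A local observable $B$ with $\osc B=0$ is a scalar. If for each $k\in J$ the map $\mM_k$ is supported in $k+\La_n$, then
\[
\sum_k\jb k\,\|\mM_kB\|\le C\jb n^3\,\sup_k\|\mM_k\|\;\osc B .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\partial_j(AB)=(\partial_jA)B+\theta(A)\partial_jB$ and $\partial_j\theta=-\theta\partial_j$. Apply this to the first expression in \eqref{eq:D}. The terms in which $\partial_j$ falls on $A$ give $\mD(u,w)\partial_jA$. The others give
\[
(\zeta w-\eta u^*)A+\theta(A)(\zeta w-\eta u^*)-2\zeta\theta(A)w+2\eta u^*A=\zeta\partial_wA+\eta\partial_{u^*}A .
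\]

(ii) This is the maximum principle. Since $\mA_\La$ is a matrix algebra, there are unit vectors with $Y\psi=\|Y\|\phi$ and $Y^*\phi=\|Y\|\psi$. For every odd $u\in\mA_\La$,
\[
\operatorname{Re}\jb{\phi,(\mD(u,u)Y)\psi}\ge\|Y\|\bigl(\|u\phi\|^2+\|u\psi\|^2-2\|u\phi\|\|u\psi\|\bigr)\ge0 .
\]
Hence $\operatorname{Re}\jb{\phi,((\mD+2)Y)\psi}\ge2\|Y\|$.

(iii) The automorphism $S_lB:=\g_l\theta(B)\g_l$ changes the sign of $\g_l$ and fixes the other generators. Also $B-S_lB=\g_l\partial_lB$. For finite $M$ we have $\E_{M^c}=\prod_{l\in M}\frac12(1+S_l)$, and therefore
\[
\|B-\E_{M^c}B\|\le\tfrac12\sum_{l\in M}\|\partial_lB\| .
\]
This gives the first claim, and also $\|\mM_kB\|\le\|\mM_k\|\sum_{l\in k+\La_n}\|\partial_lB\|$. In this sum $\jb k\le\jb n\jb l$, and each $l$ occurs for at most $C\jb n^2$ values of $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $\eps_0\le1$. All constants $C$ below depend only on $R$ and $r$. Fix a finite box $\La$ and put $\tilde L_k:=\E_\La L_k$ and $\tilde c_k:=\E_\La c_k$. These operators still satisfy \eqref{eq:hyp}. Being odd, they have trace zero, so their norms decay like $\dist(k,\La)^{-8}$. Hence
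\[
\mD:=\sum_{k\in J}\mD(\tilde L_k,\tilde L_k)\qquad\text{and}\qquad\mD^0:=\sum_{k\in J}\mD(\tilde c_k,\tilde c_k)
\]
are well-defined maps of $\mA_\La$ into itself that vanish on scalars.

\emph{Step 1: the free commutator.} Let $j\in\La$. Then $\{\g_j,\tilde c_k^*\}=2Q_{jk}$ and $\{\g_j,\tilde c_k\}=2\overline{Q}_{jk}$. From $Q^2=Q$ we get $\sum_kQ_{jk}\tilde c_k=\tilde c_j$, and from $Q+\overline Q=1$ we get $\tilde c_j+\tilde c_j^*=\g_j$. Lemma~\ref{lem:three}(i) yields
\begin{equation}\label{eq:free}
[\partial_j,\mD^0]=2\partial_{\tilde c_j}+2\partial_{\tilde c_j^*}=2\partial_j .
\end{equation}
This holds exactly, up to the boundary of $\La$. It is the reason why edge states cause no difficulty.

\emph{Step 2: the error.} Write
\[
\mD-\mD^0=\sum_k\bigl(\mD(\tilde L_k-\tilde c_k,\tilde L_k)+\mD(\tilde c_k,\tilde L_k-\tilde c_k)\bigr).
\]
In the $k$-th summand apply $\E_{k+\La_n}$ to all arguments, and let $\mR_{k,n}$ be the increment of the result from $n-1$ to $n$, with $\La_{-1}:=\emptyset$. Then $\mD-\mD^0=\sum_k\sum_{n\ge0}\mR_{k,n}$, and $\|\mR_{k,n}\|\le C\eps_0\jb n^{-8}$ by \eqref{eq:hyp}.

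By Lemma~\ref{lem:three}(i) with $\zeta=\eta=0$, the commutator $[\partial_j,\mR_{k,n}]$ vanishes unless $j\in k+\La_n$. There are at most $C\jb n^2$ such $j$. For each of them $\jb j\le\jb n\jb k$, and the commutator is supported in $k+\La_n$ and has norm at most $4\|\mR_{k,n}\|$. So Lemma~\ref{lem:three}(iii) gives, for $B\in\mA_\La$,
\begin{align}
\sum_j\jb j\,\|[\partial_j,\mD-\mD^0]B\|&\le C\sum_n\jb n^3\sum_k\jb k\max_j\|[\partial_j,\mR_{k,n}]B\|\notag\\
&\le C\eps_0\sum_n\jb n^{-2}\,\osc B\;\le\;\osc B ,\label{eq:error}
\end{align}
where the last inequality fixes $\eps_0$.

\emph{Step 3: inversion.} By \eqref{eq:free}, for $j\in\La$ and $B\in\mA_\La$,
\[
\partial_j\mD B=(\mD+2)\partial_jB+[\partial_j,\mD-\mD^0]B .
\]
Lemma~\ref{lem:three}(ii) and \eqref{eq:error} now imply $\osc{\mD B}\ge2\osc B-\osc B=\osc B$. Thus $\mD$ is injective on the finite-dimensional space $\mA_\La/\C$, and hence surjective. Every $A\in\mA_\La$ can therefore be written as
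\[
A=z+\mD B\qquad\text{with}\quad z\in\C,\quad B\in\mA_\La,\quad\osc B\le\osc A .
\]

\emph{Step 4: evaluation.} The second expression in \eqref{eq:D} and the Cauchy--Schwarz inequality give
\[
|\rho(A)-z|\le\sum_k\rho(\tilde L_k^*\tilde L_k)^{1/2}\bigl(\|\partial_{\tilde L_k}B\|+\|\partial_{\tilde L_k^*}B\|\bigr)\le C\,\osc A\,\sup_k\frac{\rho(\tilde L_k^*\tilde L_k)^{1/2}}{\jb k}.
\]
In the last step we split $\tilde L_k$ into the increments of $\E_{k+\La_n}\tilde L_k$, of norm at most $C\jb n^{-8}$, and used Lemma~\ref{lem:three}(iii) for each $n$. The supremum is at most
\[
\Delta(\rho)+\sup_k\jb k^{-1}\|L_k-\E_\La L_k\| ,
\]
and the second term tends to zero as $\La\nearrow\Z^2$. The same bound holds for $\rho'$ with the same $z$. This proves \eqref{eq:compare} for local $A$. The general case follows from $\|\E_{\La_n}A\|_4\le\|A\|_4$.
\end{proof}

\subsection{Uniqueness, gap and continuity}\label{sec:unique}

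By Lemma~\ref{lem:onebody} there are $\delta,g_*>0$ with $\dist(\mu,\sigma(\fh^b))\ge2g_*$ on $B_\delta(b_0,\mu_0)$. Let $E_0$ be an upper bound for $\|\fh^b-\mu\|$ on this ball. Choose a Schwartz function $f$ such that $\hat f(E):=\int f(t)\e^{\i tE}\dd t$ equals $1$ on $[-E_0,-2g_*]$ and $0$ on $[-g_*,\infty)$. Define the odd operators
\[
L^p_k:=\int_\R f(t)\,\tau^p_t\g_k\;\dd t ,
\]
and let $\Delta_p$ be the corresponding functional from Proposition~\ref{prop:compare}. Since $\g_{(x,i)}=T_x\g_{(0,i)}$, we have $L^p_{(x,i)}=T_xL^p_{(0,i)}$.

\begin{lemma}\label{lem:lower}
Let $\sH$ be a self-adjoint operator with $E_*:=\inf\sigma(\sH)>-\infty$, let $\g$ be bounded, and let $\psi$ have spectral support in $[E_*,E_*+g_*]$. Then $\int f(t)\,\e^{\i t\sH}\g\,\e^{-\i t\sH}\psi\,\dd t=0$.
\end{lemma}

\begin{proof}
If $\g$ has rank one, the spectral theorem expresses each matrix element as an integral of $\hat f(E-E')$ over $E\ge E_*$ and $E'\le E_*+g_*$, where this function vanishes. In general, approximate $\g$ strongly by a bounded sequence of finite-rank operators.
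\end{proof}

\paragraph{The hypotheses of Proposition~\ref{prop:compare}.}
At $\lambda=0$ the dynamics is linear: $\tau_t\g_k=\sum_l(\e^{\i t\Xi})_{kl}\g_l$. The matrix $\Xi$ is purely imaginary and unitarily equivalent to $(\mu-\fh^b)\oplus(\overline{\fh^b}-\mu)$. Hence $Q:=\hat f(\Xi)=\mathbf 1_{(-\infty,0)}(\Xi)$ is an orthogonal projection, $\overline Q=1-Q$, and $L_k^{(b,\mu,0)}=c_k$. The locality bound \eqref{eq:LR} and Duhamel's formula \eqref{eq:duhamel} give
\[
\|c_k\|_{8,k}\le R,\qquad\|L^{(b,\mu,\lambda)}_k-c_k\|_{8,k}\le C|\lambda| ,
\]
uniformly in $k$, $(b,\mu)\in B_\delta(b_0,\mu_0)$ and $|\lambda|\le1$. We can thus fix $\lambda_0>0$ such that Proposition~\ref{prop:compare} applies to every $p\in\mP_{\delta,\lambda_0}$, with the same constant in \eqref{eq:compare}.

\paragraph{Uniqueness and gap.}
Let $\varrho_p$ be any ground state of $H_p$, with GNS vector $\Omega$ and GNS Hamiltonian $\sH\ge0$. Let $\psi$ be a unit vector with spectral support in $[0,g_*]$. By Lemma~\ref{lem:lower}, $L^p_k\psi=0$ for all $k$, so the vector state of $\psi$ has $\Delta_p=0$. Only one state has this property, and we draw three conclusions.

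First, the choice $\psi=\Omega$ shows that $\varrho_p$ is the only ground state. Second, $\varrho_p$ is pure, because any state that occurs in a convex decomposition of it also has $\Delta_p=0$. Third, $\psi$ and $\Omega$ define the same state in an irreducible representation, so they are proportional. Therefore
\[
\sH\ge g_*\bigl(1-|\Omega\rangle\langle\Omega|\bigr),
\]
which is \eqref{eq:gap} with $g=g_*$.

\paragraph{Invariance and continuity.}
The state $\varrho_p\circ T_y$ is also a ground state, so it equals $\varrho_p$. For $A\in\mA_0$ the map $p\mapsto\mL_{H_p}A$ is norm continuous: each term $[T^b_yH_p,A]$ is, and \eqref{eq:comm} provides a locally uniform summable bound. If $p_n\to p$ in $\mP_{\delta,\lambda_0}$, every weak$^*$ limit point of $(\varrho_{p_n})$ is thus a ground state of $H_p$ and equals $\varrho_p$. By compactness of the state space, $\varrho_{p_n}\to\varrho_p$.

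\subsection{Quasi-adiabatic transport}\label{sec:transport}

It remains to prove $\varrho_p=\w_p$. We fix $(b,\mu)$ and index everything by $\lambda$. The $c_k$ are combinations of operators $a((1-P)\phi)$ and $a^*(P\phi)$, so $\Delta_0(\w_0)=0$ and $\varrho_0=\w_0$.

Fix $\lambda$ and work in the GNS representation of $\varrho_\lambda$. For a given $k$ write $L:=L^\lambda_k$, $v_y:=T_yv^b$ and $K_y:=T_yK_\lambda$. We claim that
\begin{equation}\label{eq:first}
\bigl(\partial_\lambda L+\i\mL_{K_\lambda}L\bigr)\Omega=0 .
\end{equation}
By \eqref{eq:duhamel}, the norm derivative $\partial_\lambda L$ exists and is the absolutely convergent sum of
\[
L^{(y)}:=\int_\R\dd t\,f(t)\int_0^t\dd s\;\tau_s\bigl(\i[v_y,\tau_{t-s}\g_k]\bigr),\qquad y\in\Z^2 .
\]
Each term comes from a bounded perturbation of $\sH$. Indeed, $L^{(y)}$ is the derivative at $\eps=0$ of
\[
L(\eps):=\int_\R f(t)\,\e^{\i t(\sH+\eps v_y)}\g_k\,\e^{-\i t(\sH+\eps v_y)}\,\dd t .
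\]
Since $\sH$ is gapped, regular perturbation theory and \eqref{eq:inverse} show that for small $\eps$ the operator $\sH+\eps v_y$ has a ground state vector
\[
\Omega-\eps\,\sH^{-1}\bigl(v_y-\varrho_\lambda(v_y)\bigr)\Omega+O(\eps^2)=\Omega-\i\eps K_y\Omega+O(\eps^2).
\]
By Lemma~\ref{lem:lower}, $L(\eps)$ annihilates this vector. At order $\eps$ we obtain $L^{(y)}\Omega=\i LK_y\Omega$, and the right side is $-\i[K_y,L]\Omega$ because $L\Omega=0$. Summing over $y$ proves \eqref{eq:first}.

Now consider $\rho_\eps:=\varrho_\lambda\circ\alpha_{\lambda,\lambda+\eps}$. The vector $\alpha_{\lambda,\lambda+\eps}(L_k^{\lambda+\eps})\Omega$ vanishes at $\eps=0$, and by \eqref{eq:first} so does its derivative. As $\rho_\eps$ is translation invariant, only the $2r$ indices at the origin matter, and
\[
\Delta_{\lambda+\eps}(\rho_\eps)=\max_{k\in\La_0}\bigl\|\alpha_{\lambda,\lambda+\eps}(L_k^{\lambda+\eps})\Omega\bigr\|=o(\eps).
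\]
Let $A\in\mA_0$. We apply \eqref{eq:compare} at $\lambda+\eps$ to the states $\rho_\eps$ and $\varrho_{\lambda+\eps}$ and to the observable $\alpha_{\lambda+\eps,0}A$, whose decay norms stay bounded by \eqref{eq:LR}. The result is
\[
\varrho_\lambda(\alpha_{\lambda,0}A)-\varrho_{\lambda+\eps}(\alpha_{\lambda+\eps,0}A)=o(\eps).
\]
So $\lambda\mapsto\varrho_\lambda(\alpha_{\lambda,0}A)$ has derivative zero on $(-\lambda_0,\lambda_0)$, and $\varrho_\lambda=\varrho_0\circ\alpha_{0,\lambda}=\w_\lambda$.

Finally, $\w_{(b,\mu,\lambda)}=\w_{(b,\mu_0,\lambda)}$ because $\mu$ and $\mu_0$ lie in the same gap of $\fh^b$ and $\alpha$ does not depend on $\mu$. This completes the proof of Theorem~\ref{thm:gap}.\qed

\section{Proof of Theorem \ref{thm:hall}}\label{sec:hall}

Fix $(b,\mu)\in M_0$. The values of $\lambda$ with $(b,\mu,\lambda)\in\mP$ form an open interval containing $0$, and we again index everything by $\lambda$.

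\begin{proposition}\label{prop:hall}\leavevmode
\begin{itemize}
\item[\rm(i)] The function $\lambda\mapsto\sig_\lambda$ is constant on this interval.
\item[\rm(ii)] With $P_j:=[x_j,P]$ one has $\sig_0=\i\,\mT(P[P_1,P_2])$.
\end{itemize}
\end{proposition}

The theorem follows at once: by Appendix~\ref{app:one}, the expression in (ii) is continuous on the connected set $M_0$ and takes values in $\frac1{2\pi}\Z$.

To prove the proposition, write $D_\Phi:=\i\mL_\Phi$ and $\nabla_j:=\i\mL_{X_j}$. These are continuous derivations of $\mA_\infty$, and on gauge-invariant elements they commute with every $T_y$. Applying them term by term to the series for $D_\Phi$ gives
\begin{equation}\label{eq:lie}
[\nabla_j,D_\Phi]=D_{\nabla_j\Phi},\qquad[D_\Psi,D_\Phi]=D_{D_\Psi\Phi},\qquad[\nabla_1,\nabla_2]=0 .
\end{equation}
The state $\w_\lambda$ is translation invariant, since $\w_0$ is and $\alpha$ commutes with the translations. Hence the bilinear form $\beta_\lambda(\Phi,\Psi):=\w_\lambda(D_\Phi\Psi)$ on $\mA^N_\infty$ is antisymmetric. By \eqref{eq:sigma}, $\sig_\lambda=\beta_\lambda(F_2,F_1)$. The gap enters only through the following known property of the off-diagonal position operators \cite{WMMMT}, which we prove for completeness.

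\begin{lemma}\label{lem:od}
On $\mA_\infty$ one has $\w_\lambda\circ D_{F_j}=\w_\lambda\circ\nabla_j$.
\end{lemma}

\begin{proof}
We drop $\lambda$. Since $W_g$ is odd and $\w$ is stationary, $\w([\mI B,A])=-\w([B,\mI A])$. With $F_j=\mI\nabla_jH$, the relations \eqref{eq:lie} and $\w\circ D_H=0$ give
\[
\w(D_{F_j}A)=-\w(D_{\nabla_jH}\,\mI A)=-\w(\nabla_jD_H\mI A)=\w(\nabla_jA)-\w(\nabla_jZ),
\]
where $Z:=A-\w(A)+D_H\mI A$. By \eqref{eq:inverse}, applied to $A$ and to $A^*$, we have $Z\Omega=Z^*\Omega=0$. Thus $\w([n_x,Z])=0$ for every $x$, and $\w(\nabla_jZ)=0$.
\end{proof}

\begin{remark}\label{rem:choice}
If $\tilde F_2\in\mA^N_\infty$ also satisfies $\w_\lambda\circ D_{\tilde F_2}=\w_\lambda\circ\nabla_2$, then
\begin{equation}\label{eq:choice}
\sig_\lambda=\w_\lambda(\nabla_2F_1)=\beta_\lambda(\tilde F_2,F_1)=-\beta_\lambda(F_1,\tilde F_2)=-\w_\lambda(\nabla_1\tilde F_2).
\end{equation}
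In the same way $F_1$ may be replaced. The lemma holds for every local term with Liouvillian $\mL_{H_p}$, so $\sig_\lambda$ does not depend on the choice of that term.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:hall}]
(i) Fix $\lambda$ and consider the curvature
\[
G:=\nabla_2F_1-\nabla_1F_2-D_{F_2}F_1\in\mA^N_\infty .
\]
Let a prime denote quantities at a nearby coupling $\lambda'$. By Lemma~\ref{lem:od} at $\lambda'$ and antisymmetry,
\[
\w'(G)=\beta'(F_2',F_1)+\beta'(F_2,F_1')-\beta'(F_2,F_1)=\sig_{\lambda'}-\beta'(F_2'-F_2,F_1'-F_1).
\]
By \eqref{eq:duhamel}, $F_j'-F_j=O(|\lambda'-\lambda|)$ in every decay norm. Hence $\sig_{\lambda'}=\w_{\lambda'}(G)+O(|\lambda'-\lambda|^2)$, and the definition \eqref{eq:states} gives
\[
\partial_\lambda\sig_\lambda=\w_\lambda(D_{K_\lambda}G)=-\w_\lambda(D_GK_\lambda).
\]
By \eqref{eq:lie}, $D_G=-[\nabla_2-D_{F_2},\nabla_1-D_{F_1}]$. Lemma~\ref{lem:od} says that $\w_\lambda$ vanishes on the range of both derivations in this commutator. Therefore $\partial_\lambda\sig_\lambda=0$.

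(ii) The self-adjoint operator $\xi:=[P_2,P]=Px_2(1-P)+(1-P)x_2P$ has an exponentially decaying kernel and commutes with the magnetic translations. So $\tilde F_2:=\dd\Gamma(\frac12\{\chi_0,\xi\})$ lies in $\mA^N_\infty$, and its translates add up to $\dd\Gamma(\xi)$.

With $m:=x_2-\xi$, the derivation $\nabla_2-D_{\tilde F_2}$ maps $a^*(\phi)$ to $a^*(\i m\phi)$ and $a(\phi)$ to $a(\i m\phi)$ for rapidly decaying $\phi$. Since $m$ commutes with $P$, the functional $\w_0\circ(\nabla_2-D_{\tilde F_2})$ vanishes on quadratic monomials. By Wick's rule it vanishes on $\mA_0$, and by continuity on $\mA_\infty$. Thus \eqref{eq:choice} applies. Using the cyclicity of $\mT$, we find
\[
\sig_0=-\w_0(\nabla_1\tilde F_2)=-\tfrac\i2\tr\bigl(P\{\chi_0,[x_1,\xi]\}\bigr)=-\i\,\mT\bigl(P[x_1,\xi]\bigr).
\]
Finally $[x_1,\xi]=[[x_1,P_2],P]-[P_1,P_2]$, and the first term contributes nothing, again by cyclicity.
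\end{proof}

\appendix

\section{Basic notions on fermionic lattice systems}\label{app:basic}

\subsection{Locality}

For $M\subset\Z^2$ let $\mA_M$ be the unital C$^*$-algebra generated by the $a_{x,i}$ with $x\in M$, and let $\mA_0$ be the union of the $\mA_M$ over finite $M$. The tracial conditional expectation $\E_M:\mA\to\mA_M$ deletes every monomial in distinct Majorana operators that has a factor outside $M$. It is a contraction, it preserves parity and gauge invariance, and $\E_M\E_{M'}=\E_{M\cap M'}$ \cite{AM}. With $\La_n:=\{x:\|x\|\le n\}$, the decay norms are
\[
\|A\|_{\nu,x}:=\|A\|+\sup_{n\ge0}\jb n^\nu\|A-\E_{x+\La_n}A\|,\qquad\|A\|_\nu:=\|A\|_{\nu,0}.
\]
They satisfy $\|T_xA\|_{\nu,x}=\|A\|_\nu$. The space $\mA_\infty$ consists of the $A$ for which all these norms are finite, and $\mA^N_\infty$ is its gauge-invariant part. For $A\in\mA_\infty$, $\E_{\La_n}A\to A$ in every decay norm.

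We use two standard bounds. First, for $A,B\in\mA_\infty$ with $B$ even \cite[Lemma~2.3]{BTW},
\begin{equation}\label{eq:comm}
\|[B,A]\|_\nu\le C_{\nu,m}\,\jb y^{-m}\,\|B\|_{\nu+m,y}\,\|A\|_{\nu+m}.
\end{equation}
Hence the series for $\mL_\Phi A$ and $\mL_{X_j}A$ converge absolutely in every decay norm, and $\|\mL_\Phi A\|_\nu\le C_\nu\|\Phi\|_{\nu+3}\|A\|_{\nu+3}$.

Second, let $s\mapsto\Phi_s\in\mA^N_\infty$ be self-adjoint, continuous and bounded in every decay norm on an interval. Then there is a unique cocycle of automorphisms with $\partial_t\alpha_{s,t}A=\alpha_{s,t}\,\i\mL_{\Phi_t}A$ on $\mA_\infty$, and it obeys the Lieb--Robinson estimate \cite[Lemma~2.10]{BTW}
\begin{equation}\label{eq:LR}
\|\alpha_{s,t}A\|_\nu\le C_\nu\jb{t-s}^{m_\nu}\|A\|_\nu .
\end{equation}
The constants $C_\nu$ and $m_\nu$ depend only on $\nu$ and on bounds for the decay norms of the $\Phi_s$. By uniqueness, the cocycle commutes with translations and gauge transformations.

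All this applies to $\tau^p$. At fixed $(b,\mu)$, differentiating $s\mapsto\tau^{\lambda'}_s\tau^\lambda_{t-s}A$ gives
\begin{equation}\label{eq:duhamel}
\tau^{\lambda'}_tA-\tau^\lambda_tA=(\lambda'-\lambda)\int_0^t\tau^{\lambda'}_s\,\i\mL_{v^b}\,\tau^\lambda_{t-s}A\;\dd s,\qquad A\in\mA_\infty .
\end{equation}
By the two bounds, each decay norm of the integral grows at most polynomially in $t$. So $L^p_k$, $K_p$ and $F_j$ are locally Lipschitz functions of $\lambda$ in every decay norm, uniformly for bounded $(b,\mu)$.

\subsection{Ground states}

Ground states exist: take a weak$^*$ limit point, as $n\to\infty$, of states that minimize $\sum_{y\in\La_n}T_yH_p$. The space $\mA_\infty$ is invariant under $\tau^p$, so it is a core for the generator, and so is $\mA_0$. By \cite[Proposition~5.3.19]{BR}, a ground state $\w$ is stationary, and in its GNS representation there is a self-adjoint operator $\sH\ge0$ with
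\[
\sH\Omega=0,\qquad\tau^p_tA=\e^{\i t\sH}A\,\e^{-\i t\sH},\qquad(\mL_{H_p}A)\Omega=\sH A\Omega\quad(A\in\mA_\infty).
\]
We omit the symbol for the representation. Condition \eqref{eq:gap} is equivalent to $\sH\ge g(1-|\Omega\rangle\langle\Omega|)$. When it holds, the properties of $W_g$ give
\begin{equation}\label{eq:inverse}
(\mI_pA)\Omega=\i\,\sH^{-1}\bigl(A-\w(A)\bigr)\Omega ,
\end{equation}
where $\sH^{-1}$ is the inverse on $\Omega^\perp$.

\section{Facts about the one-body Hamiltonian}\label{app:one}

The Combes--Thomas estimate \cite{CT} states that the kernel of $(\fh^b-z)^{-1}$ decays exponentially, with constants that depend only on $h$ and on a lower bound for $\dist(z,\sigma(\fh^b))$. By the Riesz formula the same holds for $P$. The next lemma and its proof are standard in magnetic perturbation theory \cite{Nen,Cor}.

\begin{lemma}\label{lem:onebody}
If $\mu_0\notin\sigma(\fh^{b_0})$, then $\dist(\mu,\sigma(\fh^b))$ is bounded away from zero for $(b,\mu)$ near $(b_0,\mu_0)$.
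\end{lemma}

\begin{proof}
Let $Y_b$ have the kernel $\e^{\i(b-b_0)\varphi(x,y)}(\fh^{b_0}-\mu_0)^{-1}(x,y)$. Up to sign, $\varphi(x,y)+\varphi(y,z)-\varphi(x,z)$ is the area of the triangle $xyz$, which is at most $\|x-y\|\|y-z\|$. Schur's test gives $\|Y_b\|\le C$ and
\[
\|(\fh^b-\mu)Y_b-1\|\le C\bigl(|b-b_0|+|\mu-\mu_0|\bigr).
\]
Near $(b_0,\mu_0)$ the self-adjoint operator $\fh^b-\mu$ thus has a uniformly bounded right inverse, which is its inverse.
\end{proof}

By the lemma, near any point of $M_0$ the Fermi projection is a fixed continuous function of $\fh^b$. Since $b\mapsto\fh^b$ is bounded and strongly continuous, the kernel of $P$ is continuous in $(b,\mu)$, and it decays exponentially with locally uniform constants. By dominated convergence, the expression in \eqref{eq:label} is continuous on $M_0$.

The trace $\mT$ is cyclic on operators with exponentially decaying kernels that commute with the magnetic translations. Finally, whenever $\mu\notin\sigma(\fh^b)$, the number $2\pi\i\,\mT(P[[x_1,P],[x_2,P]])$ is an integer, the Chern number of $P$. This is due to \cite{TKNN} for rational flux and to \cite{BES} in general.

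\end{document}
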